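\documentclass[11pt]{article}
\usepackage{amsthm,fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Elimination Orderings and Free Multiplicities on the Braid Arrangement in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, signed elimination orderings characterize a large family of free multiplicities on the braid arrangement.
In characteristic $p$ the free multiplicities are very different.
We introduce elimination orderings which depend on $p$, and prove that, for every prime and in every rank, they characterize freeness outside a set of multiplicities of density zero.
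In rank three we classify all free positive multiplicities, without exception.
We also show that, away from multiples of $p$, the Abe--Nuida--Numata theorem on signed graphs remains true precisely under a condition on carries in base $p$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em multiplicity} on the braid arrangement assigns an integer $m_{uv}$ to each edge of a complete graph.
It is {\em free} if the derivations $\theta$ such that $(x_u-x_v)^{m_{uv}}$ divides $\theta(x_u-x_v)$ for all $u,v$ form a free module.
For multiplicities in $\{0,1\}$, Stanley's theorem says that freeness is equivalent to the existence of a perfect elimination ordering (see \cite{ER}).
Nuida \cite{Nui} characterized the signed graphs which have an analogous ordering, and Abe, Nuida and Numata \cite{ANN} used this to decide the freeness of multiplicities $n_u+n_v+\varepsilon_{uv}$ with $\varepsilon_{uv}\in\{0,\pm1\}$.
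Stanley's theorem holds over every field, but the latter theorem does not.
For instance, the constant multiplicity $2$ on four vertices is not free in characteristic $3$.
In the other direction, the Frobenius map creates large regions of free multiplicities which are not free in characteristic zero (Example \ref{exmp:new}).

The purpose of this paper is to find elimination orderings which govern freeness in characteristic $p$.
In a {\em $p$-elimination ordering} (Definition \ref{defn:elim}), each eliminated vertex hands a weight over to one of the remaining vertices.
The conditions on such a step involve only triangles and are given by an explicit arithmetic formula.
We prove the following for every prime $p$ and for positive multiplicities.
\begin{itemize}
\item A multiplicity with a $p$-elimination ordering is free.
On any fixed number of vertices, the converse holds outside a set of density zero, while the free multiplicities have positive lower density (Theorem \ref{thm:main}).
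\item On four vertices, a multiplicity is free if and only if one of twelve explicit identities holds (Theorem \ref{thm:four}).
\item In every rank, we determine the free multiplicities all of whose triangles have equal exponents (Theorem \ref{thm:even}), and prove a version of the theorem of \cite{ANN} (Theorem \ref{thm:signed}).
\end{itemize}
These results stop short of a complete classification: on five or more vertices, a set of density zero remains undecided.

We comment on earlier work.
On three vertices every multiplicity is free, and the exponents were found by Wakamiko \cite{Wak} in characteristic zero and by Han \cite{Han} in characteristic $p$.
The case of equal exponents there is related to the weak Lefschetz property \cite{BK,LZ}.
In characteristic zero, DiPasquale, Francisco, Mermin and Schweig \cite{DFMS} settled the case of four vertices, and DiPasquale \cite{DiP} treated balanced multiplicities in all ranks.
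See also the recent preprint \cite{Graphic} on graphic arrangements, which is not used here.
We know of no previous classification of the free positive multiplicities on four or more vertices in characteristic $p$.
Frobenius derivations are also the source of Tsujie's counterexample to Terao's conjecture over $\mathbb{F}_{121}$ \cite{Tsu}.

As for methods, our contractions are the Euler restrictions of Abe, Terao and Wakefield \cite{ATW2}.
The sufficient condition for freeness is modeled on Abe's division theorem \cite{Abe} and on the Chern class criteria of \cite{EF,AY}.
The main point is necessity.
We attach to each edge a vector and a covector in a basis of the free module.
For almost all multiplicities these give a coloring of the edges by idempotent matrices in which no triangle has three colors, as in Gallai's theory \cite{Gal}, and this coloring finds the vertex to be eliminated.

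Section \ref{sec:prelim} fixes notation and recalls Han's formula.
Section \ref{sec:elim} defines the orderings and proves that they imply freeness.
Section \ref{sec:lemmas} prepares the converse, and Section \ref{sec:main} states and proves the two characterizations.
Section \ref{sec:special} treats special cases, including signed graphs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Multiplicities}

Freeness is unaffected by field extensions, so we fix an algebraically closed field $K$ of characteristic $p>0$.
This subsection is also valid in characteristic zero.
Let $V$ be a set of $\ell$ vertices.
Its subsets of size two and three are called {\em edges} and {\em triangles}.
A {\em multiplicity} $m$ assigns a positive integer $m_H$ to each edge $H$.
We write $|m|=\sum_H m_H$, and denote by $m|_U$ the restriction to $U\subset V$ and by $m\pm H$ the result of changing $m_H$ by $\pm1$.
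For $H=uv$ put $\alpha_H=x_u-x_v$, and let $S$ be the polynomial ring generated by these differences.
Define
\[
D(m)=\{\theta\in S^V \mid \theta_u-\theta_v\in(x_u-x_v)^{m_{uv}}S \mbox{ for all } uv\}\,/\,S\cdot(1,\dots,1) .
\]
This is a graded reflexive module of rank $\ell-1$, and its definition also allows $m_H=0$.
If it is free, the degrees of a homogeneous basis are the {\em exponents} of $m$.
We use two standard facts \cite{Zie}.
If $m$ is free, then so is every $m|_U$.
The determinant of any $\ell-1$ elements of $D(m)$ is divisible by $Q(m)=\prod_H\alpha_H^{m_H}$, and they form a basis if and only if the quotient is a nonzero constant (Saito's criterion).

On a triangle $T$ the multiplicity $m|_T$ is always free.
Write $a_T\le b_T$ for its exponents and $\delta_m(T)=b_T-a_T$, and put
\[
\beta(m)=\sum_T a_Tb_T+\sum_{\{H,H'\}:\ H\cap H'=\emptyset}m_Hm_{H'} .
\]

Let $\E(m)$ be the sheaf of $D(m)$ on $\PP=\mathrm{Proj}\,S=\PP^{\ell-2}$, and let $\PP_H$ be the hyperplane $\alpha_H=0$.
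A point $x$ partitions $V$ according to equality of coordinates.
Call $x$ {\em simple} if the blocks of size greater than one are at most two edges, or a single triangle.
Near such a point $\E(m)$ has the following basis, where $e_z$ denotes a unit vector.
\begin{itemize}
\item For a triangle $T$: a basis of $D(m|_T)$, extended by $\theta_z=\theta_u$ for $z\notin T$ and a fixed $u\in T$, together with the $e_z$, $z\notin T$.
\item Otherwise: $\alpha_{uv}^{m_{uv}}e_u$ for each block $uv$, together with a basis of the constant vectors which are constant on each block.
\end{itemize}
For $\ell\ge4$, a general plane $\Pi\subset\PP$ consists of simple points and meets each flat of codimension two in one point.
The next lemma is a case of the local-global formula of \cite{ATW1}.

\begin{lem}
\label{lem:chern}
The bundle $F=\E(m)|_\Pi$ has $c_1=-|m|$ and $c_2=\beta(m)$.
In particular, if $m$ is free with exponents $a_i$, then $\beta(m)=\sum_{i<j}a_ia_j$.
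\end{lem}
\begin{proof}
By the local description there is an exact sequence
\[
0\to F\to\OO_\Pi^{\ell-1}\to\bigoplus_H\OO_\Pi/(\alpha_H^{m_H})\to C\to0 ,
\]
where $C$ is supported at the points belonging to triangles.
Hence $c_1=-|m|$ and $c_2=\sum_{\{H,H'\}}m_Hm_{H'}-\mathrm{length}\,C$.
Apply the same formula to the three lines of one triangle $T$, for which the kernel is $\OO(-a_T)\oplus\OO(-b_T)\oplus\OO^{\ell-3}$.
It shows that the length at that point is $\sum_{\{H,H'\}\mbox{\scriptsize\ in }T}m_Hm_{H'}-a_Tb_T$.
\end{proof}

For $\ell=4$, let $s_1,s_2,s_3$ be the sums of $m$ over the three perfect matchings.
Substituting $4a_Tb_T=|m|_T|^2-\delta_m(T)^2$ in $2|m|^2-6\beta(m)$, we obtain for free $m$
\begin{equation}
\label{eq:variance}
2\sum_{i<j}(a_i-a_j)^2=3\sum_T\delta_m(T)^2-\sum_{i<j}(s_i-s_j)^2 .
\end{equation}

\begin{lem}[cf.\ \cite{EF,AY}]
\label{lem:split}
Let $\ell\ge4$, and let $a_1,\dots,a_{\ell-1}$ be integers with $\sum a_i=|m|$ and $\sum_{i<j}a_ia_j=\beta(m)$.
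Suppose that some line $L\subset\Pi$ satisfies $h^0(\E(m)|_L(d))\le\sum_ih^0(\OO_L(d-a_i))$ for all $d$.
Then $m$ is free with exponents $a_i$.
\end{lem}
\begin{proof}
Put $F=\E(m)|_\Pi$.
For large $e$ we have
\[
\chi(F(e))=h^0(F(e))\le\sum_{d\le e}h^0(F|_L(d))\le\sum_{d\le e}\sum_ih^0(\OO_L(d-a_i))=\sum_i\chi(\OO_\Pi(e-a_i)) .
\]
The two ends agree by Lemma \ref{lem:chern} and Riemann--Roch.
Hence $F|_L\simeq\bigoplus\OO_L(-a_i)$, and all sections of its twists lift to $\Pi$.
This gives a map $\bigoplus\OO_\Pi(-a_i)\to F$ whose determinant is a nonzero constant, so $F$ splits.

Now $H^1(F(d))=0$ for all $d$, so the basis lifts to all infinitesimal neighborhoods of $\Pi$.
By the Lefschetz property \cite[Theorem IV.1.5]{Har}, sections of a vector bundle on the formal neighborhood of a plane in $\PP$ extend to an open neighborhood.
Its complement has codimension at least three, so they extend to $\PP$ by reflexivity.
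Their determinant is nonzero of degree $|m|$, and Saito's criterion applies.
\end{proof}

\subsection{Triangles}

For a triangle with multiplicities $m=(m_1,m_2,m_3)$, the module $D(m)$ is the syzygy module of $x^{m_1},y^{m_2},(x+y)^{m_3}$.
We write $\delta(m)$ for the difference of its exponents.

\begin{lem}[cf.\ \cite{ATW2}]
\label{lem:local}
Let $H=uv$ be an edge of a triangle with $m_H\ge1$.
Then $D(m-H)$ has a homogeneous basis $\eta,\xi$ such that $\alpha_H\eta,\xi$ is a basis of $D(m)$.
Neither $\xi$ nor $(\eta_u-\eta_v)/\alpha_H^{m_H-1}$ is divisible by $\alpha_H$.
\end{lem}
\begin{proof}
The map $\theta\mapsto(\theta_u-\theta_v)/\alpha_H^{m_H-1} \bmod\alpha_H$ on $D(m-H)$ is nonzero with kernel $D(m)$.
It takes values in a polynomial ring in one variable, so we may choose the basis such that it kills $\xi$.
If $\alpha_H$ divided $\xi$, then $\xi/\alpha_H\in D(m-H)$, which is impossible for a basis element.
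\end{proof}

Thus changing $m_H$ by one changes exactly one exponent by one, and changes $\delta$ by $\pm1$.
For an edge $H$ of a triangle $T$, let $t^+(T,H)$ be the exponent of $m|_T$ which increases when $m_H$ is increased, and $t^-(T,H)$ the exponent which decreases when $m_H$ is decreased.

On any number of vertices, $D(pm)$ is the base change of $D(m)$ by the flat map $x_v\mapsto x_v^p$.
Hence $pm$ is free if and only if $m$ is, and the exponents are multiplied by $p$.
In particular $\delta(pm)=p\,\delta(m)$, and therefore
\begin{equation}
\label{eq:linear}
\delta \mbox{ is linear on the segment from } pm \mbox{ to } p(m+H) .
\end{equation}
It follows that the numbers $t^\pm$ are also multiplied by $p$ when $m$ is.
All these numbers are computed by the following theorem, where $\|\cdot\|$ is the $\ell^1$-norm.

\begin{thm}[Han \cite{Han}; see also \cite{Mon}]
\label{thm:Han}
For $m\in\Z_{\ge0}^3$, the number $\delta(m)$ is the maximum of
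\[
0,\qquad 2m_i-|m|\quad(i=1,2,3),\qquad q-\|m-qc\| ,
\]
where $q$ runs over $1,p,p^2,\dots$ and $c$ over the points of $\Z^3$ with odd coordinate sum.
If $2m_i\ge|m|$, then $\delta(m)=2m_i-|m|$.
\end{thm}
In its usual form the theorem specifies a term which equals $\delta(m)$.
Every term is a lower bound, since $\delta(qc)\ge q$ for $c\ge0$ with odd sum, so $\delta(m)$ is the maximum.

Call $H$ {\em critical} in $T$ if $t^-(T,H)>t^+(T,H)$.
This means that $\delta$ decreases both when $m_H$ is increased and when it is decreased.
In this case $t^--t^+=\delta$.

\begin{lem}
\label{lem:critical}
Suppose that $H$ is critical in $T$ and $p\nmid m_H$.
Then $\delta_m(T)=1$, and the other two multiplicities in $T$ are not both divisible by $p$.
\end{lem}
\begin{proof}
A term which attains the maximum in Theorem \ref{thm:Han} must decrease in both directions.
So it is $q-\|m|_T-qc\|$ with $m_H=qc_H$, and thus $q=1$.
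The second claim follows from (\ref{eq:linear}).
\end{proof}

\section{Elimination Orderings in Positive Characteristic}
\label{sec:elim}

\subsection{Definition}

\begin{defn}
Let $H$ be an edge and $\sigma\in\{+,-\}$.
The {\em contraction} $m^{H,\sigma}$ is the multiplicity on the vertex set obtained by identifying the two ends of $H$, whose value on the edge from the new vertex to $z$ is the exponent of $T=H\cup z$ other than $t^\sigma(T,H)$.
The other values are unchanged.
Put
\[
w_H^\sigma=|m|-|m^{H,\sigma}|=m_H+\sum_{T\supset H}\bigl(t^\sigma(T,H)-m_H\bigr) .
\]
The contraction is {\em admissible} if $\beta(m)=\beta(m^{H,\sigma})+w_H^\sigma\,|m^{H,\sigma}|$.
\end{defn}
Here $m^{H,-}$ is the Euler restriction of \cite{ATW2}, and $m^{H,+}=(m+H)^{H,-}$.

\begin{defn}
\label{defn:elim}
Let $\ell\ge4$, let $u\neq v$ be vertices and let $k\in\Z$.
Let $m'$ be obtained from $m|_{V\setminus v}$ by adding $k$ to every edge at $u$.
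We call $(v,u,k)$ an {\em elimination step} from $m$ to $m'$ if the following hold.
\begin{description}
\item[(P1)] For all distinct $i,j\neq v$, the triangle $vij$ has exponents $m_{ij}+k$ and $m_{vi}+m_{vj}-k$.
\item[(P2)] There is a sign $\sigma$ such that $t^\sigma(vuj,vu)=m_{vu}+m_{vj}-k$ for all $j\neq u,v$.
\item[(P3)] For all distinct $i,j\neq u,v$, we have $\delta_{m'}(uij)=\delta_m(uij)$.
\end{description}
A {\em $p$-elimination ordering} is an ordering of $V$ such that the vertices can be removed by successive elimination steps, starting from the last one, until three remain.
\end{defn}

For example, if $m_{ij}>m_{vi}+m_{vj}$ for all $i,j\neq v$, then $(v,u,0)$ is an elimination step.
Such a vertex plays the role of a simplicial vertex of a graph; compare the free vertices of \cite{DFMS,DiP}.
We will see in Section \ref{sec:special} that (P1) also generalizes Nuida's condition for signed graphs.

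\subsection{Fundamental Properties}

\begin{lem}
\label{lem:step}
Suppose that {\rm (P1)} and {\rm (P2)} hold.
Then $m'=m^{vu,\sigma}$, and with $w=w_{vu}^\sigma$ we have
\[
\beta(m)-\beta(m')-w|m'|=\frac14\sum_{\{i,j\}\subset V\setminus\{u,v\}}\bigl(\delta_{m'}(uij)^2-\delta_m(uij)^2\bigr) .
\]
In particular, an elimination step is an admissible contraction.
\end{lem}
\begin{proof}
The first claim is (P2).
Put $m_0=m|_{V\setminus v}$, $s=\sum_im_{vi}$ and $r=\ell-2$, so that $|m'|=|m_0|+rk$ and $w=s-rk$.
By (P1),
\begin{align*}
\beta(m)&=\beta(m_0)+\sum_{\{i,j\}}\bigl((m_{ij}+k)(m_{vi}+m_{vj}-k)+m_{ij}(s-m_{vi}-m_{vj})\bigr)\\
&=\beta(m_0)+(s-k)|m_0|+rks-\tbinom{r+1}2k^2 .
\end{align*}
If both exponents of each triangle $uij$ increased by $k$ on passing from $m_0$ to $m'$, we would have $\beta(m')=\beta(m_0)+rk|m_0|+\binom r2k^2$, and the left-hand side of the claim would vanish.
The right-hand side is the correction to this, since the product of two numbers with sum $n$ and difference $\delta$ is $(n^2-\delta^2)/4$.
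\end{proof}

By Lemma \ref{lem:local}, reduction modulo $\alpha_H$ defines a map $\rho:D(m)\to D(m^{H,-})$, whose kernel is $\alpha_HD(m-H)$.
The local bases and Lemma \ref{lem:local} show that $\rho$ is surjective at each simple point of $\PP_H$.

\begin{prop}
\label{prop:sufficient}
If $m^{H,\sigma}$ is admissible and free, then $m$ is free, and its exponents are those of $m^{H,\sigma}$ together with $w_H^\sigma$.
Hence a multiplicity with a $p$-elimination ordering is free.
\end{prop}
\begin{proof}
We may assume $\ell\ge4$.
Put $L=\Pi\cap\PP_H$.
If $\sigma=-$, then $\rho$ makes $\E(m^{H,-})|_L$ a quotient of $\E(m)|_L$.
If $\sigma=+$, consider the exact sequence
\[
0\to D(m+H)/\alpha_HD(m)\to D(m)/\alpha_HD(m)\to D(m)/D(m+H)\to0 .
\]
At the simple points of $\PP_H$ its first term is $\E(m^{H,+})$ and its last term is a line bundle.
So $\E(m^{H,+})|_L$ is a subbundle of $\E(m)|_L$.
In both cases the remaining line bundle has degree $-w_H^\sigma$.
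Thus $\E(m)|_L$ has a filtration with quotients $\OO_L(-a_i)$, where the $a_i$ are the asserted exponents.
Admissibility says that $\sum_{i<j}a_ia_j=\beta(m)$, and Lemma \ref{lem:split} applies.
The last claim follows from Lemma \ref{lem:step}.
\end{proof}

\begin{exmp}
\label{exmp:new}
Let $q$ be a power of $p$.
On $\{1,2,3,4\}$ put $m_{i4}=q+y_i$ and $m_{ij}=q-z_{ij}$ for $i,j\le3$, where the six positive integers $y_i,z_{ij}$ have sum at most $q/2$.
By Theorem \ref{thm:Han}, $(4,1,q)$ is an elimination step, so $m$ is free with exponents $q+\sum y_i$, $2q$ and $3q-\sum z_{ij}$.
In characteristic zero all four triangles have $\delta\le1$ by \cite{Wak}, so (\ref{eq:variance}) shows that $m$ is not free as soon as two of the $s_i$ differ by at least $3$.
Thus the multiplicities which are free in characteristic $p$ but not in characteristic zero have positive upper density.
\end{exmp}

\section{Lemmas for the Characterization}
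\label{sec:lemmas}

Throughout this section $m$ is free, $\ell\ge3$, and $\theta_1,\dots,\theta_{\ell-1}$ is a homogeneous basis with degrees $a_1\le\dots\le a_{\ell-1}$.
Fix an edge $H=uv$.
For $z\notin H$, let $y_z$ be the class of $x_z-x_u$ in $S/\alpha_HS$, and put $t_z^\pm=t^\pm(H\cup z,H)$.

We define homogeneous elements $f_j=f_j^H$ and $g_j=g_j^H$ of $S/\alpha_HS$ by
\[
(-1)^j\det(\rho\theta_i)_{i\ne j}=f_j\,Q(m^{H,-}),\qquad
\frac{(\theta_j)_u-(\theta_j)_v}{\alpha_H^{m_H}}\equiv g_j\prod_zy_z^{t_z^+-m_H}\pmod{\alpha_H} .
\]
The second divisibility follows from Lemma \ref{lem:local}, applied to $m+H$ on each triangle containing $H$.
Note that
\[
\deg f_j=w_H^--a_j,\qquad \deg g_j=a_j-w_H^+ .
\]

\begin{lem}
\label{lem:identity}
Up to a nonzero constant factor, $\sum_jf_jg_j=\prod_zy_z^{t_z^--t_z^+}$.
In particular $t_z^-\ge t_z^+$, and $w_H^--w_H^+$ is the sum of $\delta_m(T)$ over the triangles in which $H$ is critical.
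\end{lem}
\begin{proof}
Expand the determinant of the basis along the row of $\alpha_H$, divide by $\alpha_H^{m_H}$, and reduce modulo $\alpha_H$.
The factors belonging to edges disjoint from $H$ cancel, and the remaining exponent of $y_z$ is
\[
m_{uz}+m_{vz}-(m_H+m_{uz}+m_{vz}-t_z^-)-(t_z^+-m_H)=t_z^--t_z^+ . \qedhere
\]
\end{proof}

\begin{cor}
\label{cor:constant}
If some $f_j$ (respectively $g_j$) is a nonzero constant, then $m^{H,-}$ (respectively $m^{H,+}$) is admissible, and is free with exponents $a_i$, $i\ne j$.
One of these cases occurs if $w_H^--w_H^+\le1$.
\end{cor}
\begin{proof}
For $f_j$, the freeness is Saito's criterion.
If $g_j$ is a nonzero constant, change the basis so that $g_i=0$ for $i\ne j$.
Then $\alpha_H\theta_j$ and the other $\theta_i$ form a basis of $D(m+H)$.
For this basis the polynomials $f_i$ with $i\neq j$ vanish, so $f_j\ne0$ by Lemma \ref{lem:identity}.
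It has degree zero, and we apply the first case to $m+H$.
Admissibility follows from Lemma \ref{lem:chern}.
Finally, some product $f_jg_j$ is nonzero, and its degree is $w_H^--w_H^+$.
\end{proof}

At a point $x\in\PP_H$, with a chosen representative, we regard $f^H(x)=\sum_jf_j(x)\theta_j$ as a vector in the fiber of $\E(m)$, and $g^H(x):\theta_j\mapsto g_j(x)$ as a covector.
Suppose that $x$ is a simple point belonging to a triangle $T$ with $\delta_m(T)>0$.
The local basis decomposes the fiber as
\[
\Lambda(a_T)\oplus\Lambda(b_T)\oplus\langle e_z\mid z\notin T\rangle ,
\]
where the line $\Lambda(t)$ is spanned by the generator of $D(m|_T)$ of degree $t$.
This decomposition does not depend on any choice, because the forms of positive degree in the differences within $T$ vanish at $x$.

\begin{lem}
\label{lem:fiber}
Let $x\in\PP_H$ be simple.
Then $f^H(x)\neq0$ and $g^H(x)\ne0$.
\begin{enumerate}
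\item If $x$ belongs to a triangle $T$ with $\delta_m(T)>0$, then $f^H(x)$ spans $\Lambda(t^-(T,H))$, and $g^H(x)$ vanishes on the two summands other than $\Lambda(t^+(T,H))$.
\item If $x$ belongs to two disjoint edges $H,H'$, then $g^{H'}(x)$ vanishes on $f^H(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Near $x$, the $f_j$ are, up to a common unit, the signed maximal minors of the surjection $\rho$.
So $f^H$ generates the kernel of $\rho$ on $\E(m)|_{\PP_H}$.
In the local basis this kernel is generated by the element $\alpha_H\eta$ of Lemma \ref{lem:local}, of degree $t^-$, or by $\alpha_H^{m_H}e_u$ if $x$ belongs to no triangle.
Likewise, by Lemma \ref{lem:local} for $m+H$, there is a local basis on which $g^H$ vanishes except for one element, where its value is a unit.
That element is the generator of degree $t^+$, or $\alpha_H^{m_H}e_u$, respectively.
\end{proof}

\section{Characterization of Free Multiplicities}
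\label{sec:main}

\subsection{The Statements}

The density of a set of multiplicities refers to its proportion among the multiplicities with all values at most $M$, as $M\to\infty$.

\begin{thm}
\label{thm:main}
For every prime $p$ and every $\ell\ge4$, there is a set of density zero outside which a multiplicity is free if and only if it has a $p$-elimination ordering.
The free multiplicities have positive lower density, so almost every free multiplicity has a $p$-elimination ordering.
\end{thm}

\begin{thm}
\label{thm:four}
For every prime $p$, a multiplicity on four vertices is free if and only if one of its twelve contractions is admissible.
\end{thm}

The ``if'' parts are Proposition \ref{prop:sufficient}.
The inequalities $m_{ij}>m_{vi}+m_{vj}$ for $i<j<v$ define a nonempty open cone, whose positive integer points have $p$-elimination orderings with $k=0$ at each step.
This gives the positive lower density.
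It remains to prove the ``only if'' parts.

\subsection{Proof of Theorem \ref{thm:main}, First Step}

Call $m$ {\em regular} if every triangle has $\delta>0$ and has no critical edge.
By Lemma \ref{lem:identity} for a triangle, we then have $t^+=t^-$, and we drop the signs from $t$ and $w$.

\begin{prop}
\label{prop:regular}
Let $\ell\ge4$ and let $m$ be regular and free.
Then there is an elimination step $(v,u,k)$ from $m$ to a free multiplicity.
Moreover, for all distinct $i,j\ne v$,
\begin{equation}
\label{eq:types}
t(vij,ij)=m_{ij}+k,\qquad t(vij,vi)=t(vij,vj)=m_{vi}+m_{vj}-k .
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:identity} we may rescale $f^H$ so that $\sum_jf_j^Hg_j^H=1$.
Then $P_H=(f_i^Hg_j^H)_{i,j}$ is an idempotent matrix of trace one, with entries in $S/\alpha_HS$.
We call its constant term $P_H(0)$ the {\em color} of $H$.
This is a nonzero idempotent, and its $(i,j)$ entry vanishes unless $a_i=a_j=w_H$.
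So edges of the same color have the same $w_H$.

Let $H,H'$ be edges of a triangle $T$.
By Lemma \ref{lem:fiber}(1), at a general point of the flat of $T$ the matrix $P_H$ is the projection onto $\Lambda(t(T,H))$ along the other summands.
Hence on this flat $P_H=P_{H'}$ if $t(T,H)=t(T,H')$, and $P_{H'}P_H=0$ otherwise.
These polynomial identities also hold at the origin.
Thus $H$ and $H'$ have the same color if and only if $t(T,H)=t(T,H')$.
In particular, no triangle has three colors.
In the same way, Lemma \ref{lem:fiber}(2) shows that disjoint edges have different colors.

Choose a monochromatic star with the largest number of edges, with center $v$ and set of leaves $U$.
Then $|U|\ge2$.
Suppose that there is a vertex $z\notin U\cup v$.
For $i\in U$, the edge $zi$ is disjoint from an edge of the star, so it does not have the color of the star.
Neither does $zv$, by maximality.
The triangle $viz$ now shows that $zi$ and $zv$ have the same color.
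This gives a larger monochromatic star at $z$, a contradiction.
Hence all edges at $v$ have the same color.
Since $\ell\ge4$, every other edge is disjoint from one of them, and so has a different color.

Consequently (\ref{eq:types}) holds with some integer $k_{ij}$ in place of $k$.
The restriction of $m$ to four vertices $\{v,i,j,h\}$ is regular and free.
Its three edges at $v$ again have one color, so they have the same value of $w$.
For the edge $vi$ this value is
\[
t(vij,vi)+t(vih,vi)-m_{vi}=m_{vi}+m_{vj}+m_{vh}-k_{ij}-k_{ih} .
\]
Therefore $k_{ij}=k_{ih}=k_{jh}$, and all the $k_{ij}$ are equal to one integer $k$.
This proves (\ref{eq:types}), (P1) and (P2), for any choice of $u\neq v$.

The two contractions along $vu$ coincide, and by Corollary \ref{cor:constant} this contraction $m'$ is free.
The same corollary shows that the contraction of $m|_{\{v,u,i,j\}}$ along $vu$ is admissible.
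Lemma \ref{lem:step} for these four vertices gives (P3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Final Step}

Let $B_\ell$ be the set of free multiplicities on $\ell$ vertices without a $p$-elimination ordering, where $B_3=\emptyset$.
We show by induction that $B_\ell$ has density zero.
It is enough to let $M$ run over the powers of $p$.
Fix an integer $s\ge1$, take $M$ large and put $r=M/p^{3s}$.

For a power $q\ge p^3$ of $p$, each cube of the grid $q\Z^3$ has a vertex $qc$ such that $c$ has odd sum.
By Theorem \ref{thm:Han}, we have $\delta\ge q/2$ on the subcube of side $q/p^3$ at that vertex.
Apply this successively with $q=M,M/p^3,\dots,M/p^{3(s-1)}$.
Each stage covers a proportion $p^{-9}$ of what is left.
Hence, apart from a proportion at most $\binom\ell3(1-p^{-9})^s$ of the multiplicities, all triangles have $\delta>r$.
We also discard the multiplicities with a value divisible by $r$, whose proportion tends to zero as $M\to\infty$.

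Let $m$ be one of the remaining multiplicities.
In each triangle $T$, the maximum in Theorem \ref{thm:Han} is attained by a term $2m_H-|m|_T|$ or by a term with $q>r$.
No $m_H$ is divisible by such a $q$.
So at $m$ and at each $m\pm H$, this term has a fixed expression
\begin{equation}
\label{eq:affine}
C+\sum_{H\subset T}\pm m_H,\qquad C\in r\Z .
\end{equation}
It increases in one of the two directions along each edge, and so does $\delta$.
Thus $m$ is regular, and the signs in (\ref{eq:affine}) are the slopes of $\delta$.

Suppose that $m\in B_\ell$, and take the step $(v,u,k)$ of Proposition \ref{prop:regular}.
Its result $m'$ lies in $B_{\ell-1}$.
By (\ref{eq:types}) we have $\delta_m(vij)=\pm(m_{vi}+m_{vj}-m_{ij}-2k)$, and the slopes of $\delta$ are the coefficients in this expression.
Comparing with (\ref{eq:affine}) gives $2k\in r\Z$.
Since $|k|\le2M$, there are at most $8p^{3s}+1$ possible values of $k$, independently of $M$.

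For fixed $(v,u,k)$, the multiplicity $m$ is determined by its $\ell-1$ values at $v$ and by $m'\in B_{\ell-1}$, whose values are at most $3M$.
By induction there are $o(M^{\binom\ell2})$ possibilities.
So the upper density of $B_\ell$ along powers of $p$ is at most $\binom\ell3(1-p^{-9})^s$.
Letting $s\to\infty$ proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:four}}

Suppose that $m$ is free on $\{1,2,3,4\}$ and has no admissible contraction.
Both properties are preserved by division by $p$, so we may assume that $p\nmid m_{12}$.

By Corollary \ref{cor:constant}, no $f_j^H$ or $g_j^H$ is a nonzero constant.
All points of the line $\PP_H$ are simple, so $f^H$ and $g^H$ vanish nowhere on it.
Hence each of them has at least two nonzero components of positive degree.
This gives
\begin{equation}
\label{eq:between}
w_H^+<a_2<w_H^-\qquad\mbox{for every edge }H .
\end{equation}
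In particular $w_H^--w_H^+\ge2$.
If both triangles containing $H$ have $\delta=1$, then by Lemma \ref{lem:identity} the edge $H$ is critical in both, and
\begin{equation}
\label{eq:tight}
w_H^\pm=a_2\mp1,\qquad 2a_2=w_H^++w_H^-=|m|-s_H ,
\end{equation}
where $s_H$ is the sum of $m$ over the perfect matching containing $H$.

By Lemmas \ref{lem:critical} and \ref{lem:identity}, the triangles $123$ and $124$ have $\delta=1$, and the edge $12$ is critical in both.
By (\ref{eq:between}), the edge $13$ must be critical in $134$, and $23$ in $234$.
If both of these triangles had $\delta\ge2$, then $m_{13}$ and $m_{23}$ would be divisible by $p$ by Lemma \ref{lem:critical}.
This contradicts the same lemma for the edge $12$ of $123$.
So we may assume that $\delta_m(234)=1$.

Now (\ref{eq:tight}) holds for the edges $12$, $23$ and $24$, which lie in different perfect matchings.
Thus $s_1=s_2=s_3=a_2$, and the exponents are $a_2-d,a_2,a_2+d$ for some integer $d\ge0$.
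Formula (\ref{eq:variance}) becomes $4d^2=3+\delta_m(134)^2$, whence $d=\delta_m(134)=1$.
So (\ref{eq:tight}) holds for every edge.

For each $H$, the components $f_3^H$ and $g_1^H$ have degree zero, and therefore vanish.
By Lemma \ref{lem:identity}, the product of the linear forms $f_2^H$ and $g_2^H$ has simple zeros at the two points of $\PP_H$ which belong to triangles.
So $f_2^H$ vanishes at exactly one of these two points.
Call a triangle $T$ {\em marked} if the line $\Lambda(b_T)$ at its point lies in the span of $\theta_1$ and $\theta_3$.
By Lemma \ref{lem:fiber}(1), we have shown that exactly one of the two triangles on each edge is marked.
This is impossible, since any two of the four triangles share an edge. \qed

\section{Special Cases}
\label{sec:special}

Multiplicities all of whose triangles have $\delta\le1$ form a set of density zero, so Theorem \ref{thm:main} does not decide them.
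We now treat the ones which correspond to \cite{ANN}.
For $n\in\Z_{\ge0}^V$ and $U\subset V$, put $N_U=\sum_{i\in U}n_i$ and $N=N_V$.
Residues modulo $q$ are taken in $\{0,\dots,q-1\}$.

\begin{defn}
We call $n$ {\em carry-free} if, for every power $q$ of $p$,
\[
\sum_i(n_i\bmod q)\le q\qquad\mbox{or}\qquad\sum_i((-n_i)\bmod q)\le q .
\]
\end{defn}
This property is preserved by deleting an entry, and by replacing two entries with their sum.

Consider a triangle with multiplicities $m_{ij}=n_i+n_j$.
The points $c$ in Theorem \ref{thm:Han} are those of the form $c_{ij}=\gamma_i+\gamma_j+1$ with $\gamma\in\Z^3$.
Putting $z_i=n_i-q(\gamma_i+\frac12)$, we have
\begin{equation}
\label{eq:term}
q-\|m-qc\|=q-2\max\{|z_1|,|z_2|,|z_3|,|z_1+z_2+z_3|\} .
\end{equation}
This is positive for some $c$ if and only if the residues $r_i=n_i\bmod q$ are all nonzero and $q<r_1+r_2+r_3<2q$.
Hence $\delta=0$ if and only if $(n_1,n_2,n_3)$ is carry-free.

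Call a triple of nonzero residues {\em low} if its sum is at most $q$, and {\em high} if its sum is at least $2q$.
Two members of a low triple have sum less than $q$, and two members of a high triple have sum greater than $q$.
So if every triple in a list of nonzero residues is low or high, then all are low or all are high.

\begin{thm}
\label{thm:even}
Let $\ell\ge4$ and suppose that $\delta_m(T)=0$ for all triangles.
Then $m$ is free if and only if $m_{ij}=n_i+n_j$ for a carry-free $n\in\Z_{\ge0}^V$.
In this case every ordering is a $p$-elimination ordering, and all exponents are $N$.
\end{thm}
\begin{proof}
If $n$ is carry-free, then each $(v,u,n_v)$ is an elimination step with $w=N$, and it replaces $n_u,n_v$ by their sum.
This proves the ``if'' part and the last claim.

Conversely, let $m$ be free.
By (\ref{eq:variance}), on any four vertices the three matching sums are equal, and so are the three exponents.
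Hence $n_i=(m_{ij}+m_{ih}-m_{jh})/2$ does not depend on $j,h$.
It is a nonnegative integer because $\delta=0$, and $m_{ij}=n_i+n_j$.
Contraction along $uv$ replaces $n_u,n_v$ by their sum.
By Corollary \ref{cor:constant}, applied to $m$ and to its restrictions to four vertices, the contraction is free and again has $\delta=0$ on all triangles.
Repeating this, we find that $(N_A,N_B,N_C)$ is carry-free for any disjoint nonempty $A,B,C\subset V$.

Fix $q$, and let $r_1,\dots,r_e$ be the nonzero residues of the $n_i$.
If $e\le2$, the condition at $q$ is automatic.
Otherwise, replacing each $r_i$ by $q-r_i$ if necessary, we may assume that all triples are low.
Put $R_i=r_1+\dots+r_i$, so that $R_3\le q$.
If $R_i\le q$ with $3\le i<e$, then $(R_{i-1},r_i,r_{i+1})$ is a triple of nonzero residues with sum less than $2q$.
It must be low, so $R_{i+1}\le q$.
Thus $R_e\le q$.
\end{proof}

For instance, $n=(1,1,1,1)$ with $p=3$ gives the non-free multiplicity mentioned in Section \ref{sec:intro}.

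Finally, we encode a signed graph on $V$ by its weights $\varepsilon_{ij}\in\{0,\pm1\}$.
The two conditions defining a signed elimination ordering in \cite{Nui} are together equivalent to
\begin{equation}
\label{eq:SEO}
|\varepsilon_{ij}-\varepsilon_{vi}-\varepsilon_{vj}|\le1\qquad\mbox{whenever $i$ and $j$ precede $v$.}
\end{equation}
The graph is {\em signed-eliminable} if such an ordering exists.
We use the following theorem of \cite{ANN}.
In characteristic zero, suppose that all $n_i\ge1$, or that all $n_i\ge0$ and $\varepsilon\ge0$.
Then $n_i+n_j+\varepsilon_{ij}$ is free if and only if $\varepsilon$ is signed-eliminable.
Its exponents are $N+\sum_{i<v}\varepsilon_{vi}$, where $v$ runs over all vertices but the first in such an ordering.

\begin{thm}
\label{thm:signed}
Let $\ell\ge4$ and $m_{ij}=n_i+n_j+\varepsilon_{ij}$ with $n\in\Z_{\ge0}^V$.
Suppose that $N_U$ has distance at least $\ell$ from $p\Z$ for every nonempty $U\subset V$.
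Then the following are equivalent.
\begin{enumerate}
\item The multiplicity $m$ is free and $\delta_m(T)\le1$ for all triangles.
\item The signed graph $\varepsilon$ is signed-eliminable and $n$ is carry-free.
\end{enumerate}
In this case $m$ has a $p$-elimination ordering, and has the same exponents as in characteristic zero.
\end{thm}
\begin{proof}
Consider (\ref{eq:term}) for a triple $(N_A,N_B,N_C)$, with $A,B,C$ disjoint and nonempty and $q\ge p$.
Half of its value is congruent modulo $q$ to $\pm N_U$ for some nonempty $U$.
So its absolute value is at least $2\ell\ge8$.

Assume (1).
On a general line $L$, the bundle $\E(m)|_L$ is the kernel of $\OO_L^{\ell-1}\to\bigoplus\OO_L/(\alpha_H^{m_H})$.
In each degree this map is given by a matrix of integer polynomials in the coordinates of $L$.
Hence the spaces of sections are at least as large in characteristic $p$ as in characteristic zero.
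For the same reason, and by parity, the triangles have the same exponents in both characteristics.
By Lemma \ref{lem:split}, $m$ is free in characteristic zero with the same exponents $a_1\le\dots\le a_{\ell-1}$.
By \cite{ANN}, $\varepsilon$ is signed-eliminable and $|a_i-N|\le\ell-1$.

Fix $q\ge p$ and write $n_i=q\gamma_i+r_i$ with $0<r_i<q$.
A triple of residues which is neither low nor high would give a triangle with $\delta_m\ge8-3$.
So all triples are low or all are high.
Put $c_{ij}=\gamma_i+\gamma_j+1$ and $\Gamma=\sum\gamma_i$.
In characteristic zero $c$ has exponents $\Gamma+1,\dots,\Gamma+\ell-1$.
By the semicontinuity above and Frobenius pull-back, $\E(qc)|_L$ has summands $\OO(-a)$ and $\OO(-b)$ with $a\le q(\Gamma+1)$ and $b\ge q(\Gamma+\ell-1)$.

In the low case $m\le qc$, so $\E(qc)|_L\subset\E(m)|_L$ and $a_1\le q(\Gamma+1)$.
This gives $\sum r_i\le q+\ell-1$.
In the high case $m\ge qc$, so $a_{\ell-1}\ge q(\Gamma+\ell-1)$, which gives $\sum(q-r_i)\le q+\ell-1$.
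By the assumption on $N$, the sum in question is at most $q$.
This proves (2).

Assume (2).
For every triple $(N_A,N_B,N_C)$ as above, the terms in Theorem \ref{thm:Han} with $q\ge p$ and the terms $2m_i-|m|$ are at most $-8$.
They stay negative after adding three weights in $\{0,\pm1\}$ and changing one more multiplicity by one.
So in every triangle which occurs below, $\delta\in\{0,1\}$ is determined by parity, $t^-$ is the larger exponent, and $t^+$ is the smaller one.

Take a signed elimination ordering in which the isolated vertices come first, and let $v$ be its last vertex.
Put $k=n_v$.
Then (P1) follows from (\ref{eq:SEO}), and (P3) holds for every $u$ by parity.
If $\varepsilon=0$, then (P2) also holds for every $u$.

Otherwise $v$ has a neighbor.
Call a neighbor $u$, with $\varepsilon_{vu}=\tau$, {\em good} if there is no $j$ with $\varepsilon_{vj}=-\tau$ and $\varepsilon_{uj}=\tau$.
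For a good $u$ we have $\tau(\varepsilon_{vu}+\varepsilon_{vj}-\varepsilon_{uj})\ge0$ for all $j$, so (P2) holds with $\sigma=-\tau$.
To find one, let $i$ be the last neighbor of $v$, with $\varepsilon_{vi}=\tau$.
If $i$ is not good, there is $j$ with $\varepsilon_{vj}=-\tau$ and $\varepsilon_{ij}=\tau$.
If $j$ is not good either, there is $h\ne i$ with $\varepsilon_{vh}=\tau$ and $\varepsilon_{jh}=-\tau$.
Then (\ref{eq:SEO}) at $v$ gives $\varepsilon_{ih}=\tau$, and $|\varepsilon_{jh}-\varepsilon_{ij}-\varepsilon_{ih}|=3$ contradicts (\ref{eq:SEO}) at $i$.

We have found an elimination step $(v,u,n_v)$.
It deletes $v$ from the signed graph and replaces $n_u,n_v$ by their sum, so all the hypotheses persist.
By induction $m$ has a $p$-elimination ordering, and (1) follows from Proposition \ref{prop:sufficient}.
\end{proof}

\end{document}
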